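\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cchr}{\mathsf{cochar}}
\DeclareMathOperator{\ad}{ad}
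\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ram}{Ram}
\DeclareMathOperator{\bra}{Bra}
\DeclareMathOperator{\supp}{supp}

\title[A direct proof of the Balduzzi--Pantev formula]
{A direct proof of the Balduzzi--Pantev formula\\ for the generalised Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14D20, 14D07, 14H70}

\begin{document}

\begin{abstract}
Bruzzo and Dalakov (2013) computed the Donagi--Markman cubic on the maximal rank symplectic
leaves of the generalised $G$-Hitchin system. We give a short proof of their formula from
Cramer's rule, a gauge transformation and Stokes' theorem. It needs no abelianisation theorem,
no comparison of symplectic structures and no Kodaira--Spencer theory. We also correct the
symmetric version of the formula, in which each root must be weighted according to its length.
\end{abstract}

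\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The smooth fibres of an algebraic completely integrable Hamiltonian system are torsors over
abelian varieties, whose periods vary holomorphically along the base. Donagi and Markman
(\cite{DM}) found that the symplectic form turns the derivative of these periods into a
symmetric 3-tensor, the \emph{Donagi--Markman cubic}.

A basic example is Hitchin's system (\cite{Hit}) of $K_X$-valued $G$-Higgs bundles on a
curve $X$. Markman (\cite{Mar1}) and Bottacin (\cite{Bot}) allowed the Higgs field to have
poles along a divisor $D$. The resulting \emph{generalised Hitchin system} is Poisson, and its
symplectic leaves of maximal rank are again integrable systems.

For $D=0$, Balduzzi (\cite{Bal}), following Pantev, expressed the cubic through the
discriminant; see \cite{HHP} for another derivation. For $GL_n$, residue formulae on the
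spectral curve were obtained by Baraglia and Huang (\cite{BH}) when $D=0$, and by Bertola and
Korotkin (\cite{BK}) in the presence of poles. For all semi-simple $G$ and all $D$ the result
is the following theorem of Bruzzo and Dalakov (\cite{BD1}). The purpose of this note is to
give it a simpler proof.

\begin{thma}
Let $G$ be a semi-simple complex group and $D\geq 0$ a divisor on a smooth projective curve
$X$, such that the square of $L=K_X(D)$ is very ample. Let $\scB\subset\cB$ be the locus of
smooth, simply ramified cameral covers in the Hitchin base. Fix $o\in\scB$, with cover
$\pi_o:\tX_o\to X$, and put
\[
 \bB=\Bigl(o+\bigoplus_k H^0\bigl(X,L^{d_k}(-D)\bigr)\Bigr)\cap\scB .
\]
Then the Donagi--Markman cubic at $o$ of the maximal rank leaf $\cS\to\bB$ is
\[
 c_o(\xi,\eta,\zeta)=\frac12\sum_{p\in\ram(\pi_o)}\Res^2_p
 \left(\pi_o^\ast\left.\frac{\cL_{Y_\xi}\fD}{\fD}\right|_{\{o\}\times X}\eta\cup\zeta\right),
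 \qquad \xi,\eta,\zeta\in H^0(\tX_o,\ft\otimes K_{\tX_o})^W .
\]
Here $\fD$ is the discriminant, $\cL$ is the Lie derivative, and $Y_\xi\in T_{\bB,o}$
corresponds to $\xi$ under contraction with the canonical meromorphic 2-form on
$\tot\ft\otimes L$.
\end{thma}

\begin{thmb}
If $\lambda_o\in H^0(\tX_o,\ft\otimes\pi_o^\ast L)$ is the tautological section, then
\[
 c_o(\xi,\eta,\zeta)=\sum_{p\in\ram(\pi_o)}\Res^2_p\sum_{\alpha\in\cR}
 \frac{1}{2\langle\alpha,\alpha\rangle}\,
 \frac{\alpha(\xi)\alpha(\eta)\alpha(\zeta)}{\alpha(\lambda_o)} .
\]
\end{thmb}

Theorem B of \cite{BD1} (we refer to the arXiv text), like Theorem 7 of \cite{Bal}, is stated
without the weights $1/(2\langle\alpha,\alpha\rangle)$. They equal $1$ for $SL_2$, and amount
to an overall constant for simple, simply laced $G$. In general they cannot be dropped:
in Section \ref{example} we give an example where the unweighted sum is zero and the cubic
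is not.

The proof in \cite{BD1} has three stages. The abelianisation theorem of Donagi and Gaitsgory
(\cite{DG}) replaces the Hitchin fibres by Prym varieties. Theorems of Hurtubise--Markman
(\cite{HM}) and Kjiri (\cite{Kji}) show that this respects the symplectic forms. Finally,
Griffiths' theorem reduces the problem to a Kodaira--Spencer class, which is computed on a
\v{C}ech cover adapted to the moving branch points.

We use none of these results. The cubic is insensitive to isogenies, so it is enough to find a
subgroup of finite index in the period lattice. Such a subgroup is supplied by gauge
transformations which commute with the Higgs field and \emph{equal the identity near the branch
points and near $D$}. Thus the Higgs field is only ever examined where it can be diagonalised,
and this replaces the first two stages. The third becomes an integration by parts, once the
square root of the discriminant is taken as the local coordinate at the ramification points.

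Several ingredients are known. That a period of the tautological form generates a linear shift
of the $\dbar$-operator appears, in rank two, in \cite[\S 13.7]{GMN}; such flows are analogous
to Goldman's twist flows (\cite{Gol}). Differentiating a branched cover with the point of the
base held fixed is Rauch's method (\cite{Rau}), applied to spectral curves in \cite{BH} and
\cite{BK}. Lemma \ref{iso}, which we reprove, goes back to \cite{HM} and \cite{Kji}; for $D=0$
it is phrased as a derivative of the tautological form in \cite{HHP}, and through the inverse
Jacobi matrix in \cite{BD2}.

Sections \ref{hitchin} and \ref{VHS} recall the definitions of the integrable system and of its
cubic. Section \ref{covers} contains two lemmas on cameral covers, and Section \ref{lattice}
determines the period lattice up to finite index. The theorems are proved in Section
\ref{proof}.

\subsection*{Notation and conventions}
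The curve $X$ and the group $G$ are connected. We fix a maximal torus $T\subset G$, with Lie
algebra $\ft\subset\fg$ of dimension $l$, Weyl group $W$, roots $\cR\supset\cR^+$, and lattice
$\cchr=\{\mu\in\ft:\exp(2\pi i\mu)=1\}$. The Killing form and its dual are written
$\langle\ ,\ \rangle$. Applied to two Lie algebra-valued 1-forms, it gives a 2-form
$\langle\eta\wedge\zeta\rangle$ and, for holomorphic forms, a quadratic differential
$\eta\cup\zeta$. For a quadratic differential with at most a double pole at $p$, $\Res^2_p$ is
the coefficient of $w^{-2}dw^2$ in any coordinate $w$ centred at $p$. Ramification and branch
loci are denoted by $\ram$ and $\bra$.

We use two classical facts of invariant theory. The algebra $\CC[\fg]^G\simeq\CC[\ft]^W$ is
freely generated by homogeneous polynomials $I_1,\dots,I_l$, of degrees $d_1,\dots,d_l$
(\cite{Che}). Setting $\chi=(I_1,\dots,I_l)$, the Jacobian determinant of $\chi|_\ft$ is a
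non-zero constant times $\prod_{\alpha\in\cR^+}\alpha$ (\cite{Ste}). We choose a basis of $\ft$
in which this constant is $1$, and put
\[
 \cB=\bigoplus_k H^0(X,L^{d_k})\ \supset\ \cB_0=\bigoplus_k H^0(X,L^{d_k}(-D))=T_{\bB,b}.
\]
Writing $\prod_{\alpha\in\cR}\alpha$ as a polynomial in the $I_k$ and substituting $b\in\cB$
gives the discriminant $\fD(b)\in H^0(X,L^{|\cR|})$.

\section{The generalised Hitchin system}\label{hitchin}

This section describes the integrable system to which Theorem A refers. Its construction is
due to Markman and Bottacin (\cite{Mar1}, \cite{Bot}); for principal bundles see \cite{BR},
\cite{Mar2} and \cite{Dal}.

\subsection{Meromorphic Higgs bundles}
Fix a $C^\infty$ principal $G$-bundle $E\to X$. A Higgs bundle is a pair $(\dbar_E,\theta)$ of
a holomorphic structure on $E$ and a holomorphic section of $\ad E\otimes L$, taken up to gauge
equivalence. The Hitchin map is $h(\dbar_E,\theta)=\chi(\theta)\in\cB$. All Higgs bundles lying
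over $\bB$ are stable. Their moduli space $\cS$ is an open subset of a symplectic leaf of
maximal rank, and $h:\cS\to\bB$ is a proper submersion with Lagrangian fibres $\cS_b$. We work
over a small ball $\cU\subset\bB$ around $o$, so we may assume that the fibres are connected.

\subsection{Poisson structure}
The tangent space to the moduli space of Higgs bundles at a point of $\cS$ is
$\HH^1(C^\bullet)$, where $C^\bullet$ is the complex $\ad\theta:\ad E\to\ad E\otimes L$. Its
elements are represented by the first-order deformations
$(\dbar_E+\epsilon A,\ \theta+\epsilon\psi)$, that is, by the pairs $(A,\psi)$ with
$\dbar_E\psi+[A,\theta]=0$. The cotangent space is $\HH^1(C^\bullet(-D))$, where $(A',\psi')$
acts by Serre duality:
\[
 (A,\psi)\longmapsto\frac{|W|}{2\pi i}\int_X
 \bigl(\langle\psi\wedge A'\rangle-\langle\psi'\wedge A\rangle\bigr).
\]
The factor $|W|$ is there because, as in \cite{BD1}, we normalise Serre duality on the cameral
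curve. The Poisson structure is the map from covectors to vectors induced by the inclusion
$C^\bullet(-D)\subset C^\bullet$.

We need only a special case of this definition. Let $s$ be an $\ad E$-valued $(0,1)$-form which
vanishes near $D$ and commutes with $\theta$. Then $(s,0)$ is a cocycle for both complexes.
Hence the Hamiltonian vector field $X_H$ of a function $H$ satisfies, at the given point,
\begin{equation}\label{ham}
 dH(A,\psi)=\frac{|W|}{2\pi i}\int_X\langle\psi\wedge s\rangle\ \text{ for all }(A,\psi)
 \quad\Longrightarrow\quad X_H=(s,0).
\end{equation}

\section{The period map and the cubic}\label{VHS}

A covector $da\in T^\vee_{\bB,b}$ defines the vector field $X_{a\circ h}$ on $\cS_b$. These
fields commute and trivialise the tangent bundle of $\cS_b$. So $\cS_b$ is a torsor over
$T^\vee_{\bB,b}/\Lambda_b$, where the \emph{period lattice} $\Lambda_b=H_1(\cS_b,\ZZ)$ consists
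of the covectors whose time-one flow is the identity. It has rank $2\dim\bB$. Evaluation of
covectors gives a map
\[
 \tau:T_{\bB,b}\longrightarrow\operatorname{Hom}(\Lambda_b,\CC)=H^1(\cS_b,\CC),
\]
which is the isomorphism onto $H^{1,0}(\cS_b)$ induced by the symplectic form. The
Gauss--Manin connection $\nabla$ is the one for which the continuous sections of
$\Lambda\subset T^\vee_\bB$ are flat.

The period map sends $b$ to the subspace $H^{1,0}(\cS_b)$ of the locally constant space
$H^1(\cS_b,\CC)$. Its differential along $Y$ is therefore
$\nabla_Y:H^{1,0}\to H^1/H^{1,0}$. A polarisation $Q$ identifies this quotient with the dual of
$H^{1,0}$, and the Donagi--Markman cubic is
\begin{equation}\label{cubic}
 c(Y_1,Y_2,Y_3)=Q\bigl(\nabla_{Y_1}\tau(Y_2),\ \tau(Y_3)\bigr).
\end{equation}
The polarisation in Theorem A is the one induced by the cameral curve, see Section
\ref{lattice}.

\section{Cameral covers}\label{covers}

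\subsection{The discriminant as a coordinate}
The cameral cover $\pi_b:\tX_b\to X$ is the $W$-cover cut out in $\tot\ft\otimes L$ by the
equation $\chi(\lambda)=b$, where $\lambda$ is the tautological section. For $b\in\cU$ these
curves form a smooth family $\cX\to\cU$, with a map $\pi:\cX\to\cU\times X$. We regard
$\lambda_b=\lambda|_{\tX_b}$ as a meromorphic $\ft$-valued 1-form.

Let $z$ be a local coordinate on $X$ in which $D$ has the equation $z^n=0$, $n\geq0$.
Trivialise $L$ by $z^{-n}dz$. Then
\[
 \lambda=\phi\,z^{-n}dz,\qquad \tX_b=\{(z,\phi):\ \phi\in\ft,\ \chi(\phi)=b(z)\},
\]
and we set
\begin{equation}\label{w}
 w=\prod_{\alpha\in\cR^+}\alpha(\phi)=\det d\chi_\phi,\qquad\text{so that}\qquad
 \pi^\ast\fD=\pm w^2 .
\end{equation}

\begin{lemma}\label{coord}
Over the given chart, $dz/w$ is a nowhere vanishing holomorphic relative 1-form on $\cX$. In
particular, $\ram(\pi_b)=\{w=0\}$, and $w$ is a local coordinate on $\tX_b$ at each
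ramification point.
\end{lemma}

\begin{proof}
As $\tX_b$ is smooth, the $l\times(l+1)$ Jacobi matrix $(-b'(z),\,d\chi_\phi)$ has rank $l$.
Its signed maximal minors form a nowhere vanishing tangent field on $\tX_b$, holomorphic in
$b$, whose $z$-component is $w$. The dual 1-form is $dz/w$. At a simple ramification point $dz$
has a simple zero, and hence so does $w$.
\end{proof}

\subsection{The tangent space to the base}
Away from $\{w=0\}$ the map $\pi$ is a local biholomorphism. There we can differentiate
functions and relative forms on $\cX$ along $Y\in\cB_0$, \emph{keeping the point of $X$ fixed}.
We denote this operation by $\partial_Y$. It commutes with $W$ and with the differential $d$
along the curves.

\begin{lemma}\label{iso}
For $Y\in\cB_0$ the relative form $\partial_Y\lambda$ extends holomorphically to $\cX$. For
each $b\in\cU$, the map $Y\mapsto\partial_Y\lambda_b$ is an isomorphism
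\[
 \cB_0\ \simeq\ F_b:=H^0(\tX_b,\ft\otimes K_{\tX_b})^W .
\]
\end{lemma}

\begin{proof}
Differentiating $\chi(\phi)=b(z)$ gives
\begin{equation}\label{cramer}
 d\chi_\phi(\partial_Y\lambda)=Y(z)\,z^{-n}dz ,
\end{equation}
and $Y(z)z^{-n}$ is holomorphic because $Y\in\cB_0$. By Cramer's rule, $\partial_Y\lambda$ is a
holomorphic multiple of $dz/w$, so it is holomorphic. Equation \eqref{cramer} also shows
injectivity.

Given $\xi\in F_b$, the $\CC^l$-valued holomorphic 1-form $d\chi_\phi(\xi)$ is $W$-invariant,
so it is the pullback of a holomorphic 1-form on the chart. Since $dI_k$ is homogeneous of
degree $d_k-1$ in $\phi$, the $k$-th components of these local forms glue to a section of
$L^{d_k-1}\otimes K_X=L^{d_k}(-D)$. This defines $Y\in\cB_0$, and $\xi=\partial_Y\lambda_b$ by
\eqref{cramer}.
\end{proof}

The normal field of the deformation $Y$ is represented by the vertical vector $\partial_Y\phi$.
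Its contraction with the canonical 2-form $d\lambda=d\phi\wedge z^{-n}dz$ is
$\partial_Y\lambda$. Thus Lemma \ref{iso} describes the isomorphism in Theorem A, whose sign we
fix by $\xi=\partial_{Y_\xi}\lambda_o$.

\section{The period lattice}\label{lattice}

\subsection{Flat sections}\label{flat}
The spaces $H^1(\tX_b,\ft)$ carry the Gauss--Manin connection and the flat, non-degenerate,
$W$-invariant pairing
\[
 Q(\beta_1,\beta_2)=\frac{1}{2\pi i}\int_{\tX_b}\langle\beta_1\wedge\beta_2\rangle .
\]
It remains non-degenerate on the invariant part
$H_b:=H^1(\tX_b,\ft)^W=F_b\oplus\overline{F_b}$, where conjugation on $\ft$ fixes $\cchr$.

Remove from $X$ small disjoint closed discs around the points of $\bra(\pi_o)\cup\supp D$, and
call the rest $X'$. Then $\Sigma=\pi_o^{-1}(X')$ is the complement in $\tX_o$ of a union
$\Delta$ of disjoint closed discs. Shrink $\cU$ so that no $\pi_b$ is branched over $X'$. Then
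$\pi$ is a covering over $\cU\times X'$, and since $\cU$ is contractible,
\[
 \pi^{-1}(\cU\times X')=\cU\times\Sigma ,
\]
compatibly with $W$. On this product $\partial_Y$ is the ordinary partial derivative. A closed
$\ft$-valued 1-form $\beta$ with compact support in $\Sigma$ pulls back to $\cU\times\Sigma$
and extends by zero to a closed form on $\cX$. Hence \emph{its classes
$[\beta]\in H^1(\tX_b,\ft)$ form a flat section.}

\subsection{Periodic flows}

\begin{proposition}\label{key}
There is a flat isomorphism $\Psi:H^1(\cS_b,\CC)\to H_b$, $b\in\cU$, such that
$\Psi(\tau(Y))=[\partial_Y\lambda_b]$ for all $Y\in\cB_0$.
\end{proposition}

\begin{proof}
Let $\Gamma=2\pi i\,|W|\cdot H^1(\tX_o,\cchr)^W$, viewed inside each $H_b$ by parallel
transport. Define
\[
 j_b:\Gamma\longrightarrow T^\vee_{\bB,b},\qquad j_b(\gamma)(Y)=Q(\partial_Y\lambda_b,\gamma).
\]
We show that $j_b$ embeds $\Gamma$ in $\Lambda_b$ with finite index.

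\smallskip
\emph{Step 1: a Hamiltonian.}
Let $\gamma\in\Gamma$. The class $\gamma/|W|$ has periods in $\ker\exp$, so it is represented
by $g_0^{-1}dg_0$ for a smooth map $g_0:\tX_o\to T$. Near $\Delta$ this map has a logarithm.
Dividing $g_0$ by the exponential of a cut-off of this logarithm, we may assume that $g_0=1$
near $\Delta$. The product $g$ of the $W$-translates of $g_0$ is then $W$-equivariant and equal
to $1$ near $\Delta$. So $\beta=g^{-1}dg$ is a $W$-invariant representative of $\gamma$ with
compact support in $\Sigma$. By Section \ref{flat}, $j_b(\gamma)$ is the differential at $b$ of
the holomorphic function
\[
 a(b)=\frac{1}{2\pi i}\int_\Sigma\langle\lambda_b\wedge\beta\rangle .
\]

\smallskip
\emph{Step 2: its flow.}
Let $(\dbar_E,\theta)\in\cS_b$. Over $X'$ the Higgs field is regular semi-simple. Hence, near
each point $x\in\Sigma\subset\tX_b$, the bundle $\pi_b^\ast E$ has a holomorphic trivialisation
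in which $\pi_b^\ast\theta=\lambda_b$. It is unique up to $T$, and replacing $x$ by $\sigma x$,
$\sigma\in W$, changes it by a representative of $\sigma$ in $N_G(T)$. Read in these
trivialisations, $g$ and $\beta$ therefore descend to a gauge transformation $\hat g$ of
$E|_{X'}$ and an $\ad E$-valued 1-form $\hat\beta$ on $X'$. We extend them to $X$ by $1$ and
$0$ respectively. Both commute with $\theta$.

Let $(A,\psi)$ be a tangent vector at $(\dbar_E,\theta)$, with image $Y=d\chi_\theta(\psi)$
under $dh$. (Over $X'$ the definitions of $a$ and $\partial_Y$ extend verbatim to a
neighbourhood of $b$ in $\cB$, so we need not assume $Y\in\cB_0$.) In the above
trivialisations, decompose $\psi$ according to $\fg=\ft\oplus[\fg,\phi]$. The second summand is
orthogonal to $\ft$, and is killed by $d\chi_\phi$ since $\chi$ is $G$-invariant. So the
$\ft$-component of $\psi$ solves \eqref{cramer}, and thus equals $\partial_Y\lambda_b$. It
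follows that
\[
 d(a\circ h)(A,\psi)=\frac{1}{2\pi i}\int_\Sigma\langle\partial_Y\lambda_b\wedge\beta\rangle
 =\frac{|W|}{2\pi i}\int_X\langle\psi\wedge\hat\beta^{0,1}\rangle .
\]
By \eqref{ham}, $X_{a\circ h}=(\hat\beta^{0,1},0)$. Now $\hat\beta$ is determined pointwise by
$\beta$ and $\theta$, independently of $\dbar_E$. The flow is therefore the straight line
\begin{equation}\label{flow}
 t\longmapsto\bigl(\dbar_E+t\hat\beta^{0,1},\ \theta\bigr).
\end{equation}
Since $\beta=g^{-1}dg$, we have $\dbar_E+\hat\beta^{0,1}=\hat g^{-1}\circ\dbar_E\circ\hat g$,
and $\hat g$ fixes $\theta$. So the flow closes up at $t=1$, that is,
$j_b(\gamma)\in\Lambda_b$.

\smallskip
\emph{Step 3: counting ranks.}
If $j_b(\gamma)=0$, then $Q(F_b,\gamma)=0$ by Lemma \ref{iso}. As $\overline\gamma=-\gamma$,
also $Q(\overline{F_b},\gamma)=0$, and so $\gamma=0$. Again by Lemma \ref{iso}, the rank of
$\Gamma$ is $2\dim F_b=2\dim\bB$. Hence $j_b(\Gamma)$ has finite index in $\Lambda_b$, and
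\[
 Q(\Psi(\ell),\gamma)=\ell(j_b(\gamma)),\qquad
 \ell\in\operatorname{Hom}(\Lambda_b,\CC),\ \gamma\in\Gamma,
\]
defines an isomorphism $\Psi$. It is flat, because $b\mapsto j_b(\gamma)$ is a continuous
section of $\Lambda$. Taking $\ell=\tau(Y)$ gives $\Psi(\tau(Y))=[\partial_Y\lambda_b]$.
\end{proof}

The Killing form is integral on $\cchr$, so $\Psi$ is an isomorphism of rational Hodge
structures. We use it to transport $Q$ to $H^1(\cS_b,\CC)$. This is the polarisation meant in
Theorem A. Indeed, \cite{BD1} takes the pairing $Q$ on the cameral Prym variety, which acts on
$\cS_b$ by twisting with torsors for the centraliser of $\theta$, and \eqref{flow} is that
twisting written in Dolbeault form.

\section{Proof of Theorems A and B}\label{proof}

\subsection{Proof of Theorem A}
Put $Y=Y_\xi$, and extend $\eta$ to the holomorphic relative form
$\eta_b=\partial_{Y_\eta}\lambda_b$. Choose a smooth function $u:\tX_o\to\ft$ which near
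$\Delta$ is a holomorphic primitive of $\zeta$. Then $\zeta-du$ has compact support in
$\Sigma$, so it represents the flat section through $[\zeta]$. By \eqref{cubic} and Proposition
\ref{key},
\[
 c_o(\xi,\eta,\zeta)=Q\bigl(\nabla_Y[\eta_b],[\zeta]\bigr)
 =\cL_Y\,Q(\eta_b,\zeta-du)
 =\frac{1}{2\pi i}\int_\Sigma\langle\partial_Y\eta\wedge(\zeta-du)\rangle ,
\]
all derivatives being taken at $b=o$. The form $\partial_Y\eta$ is holomorphic on
$\tX_o\setminus\ram(\pi_o)$. So $\langle\partial_Y\eta\wedge\zeta\rangle=0$, and the integrand
equals $d\langle u,\partial_Y\eta\rangle$. As $\partial\Sigma=-\partial\Delta$, Stokes' theorem
gives
\begin{equation}\label{stokes}
 c_o(\xi,\eta,\zeta)=-\sum_{p\in\ram(\pi_o)}\Res_p\langle u,\partial_Y\eta\rangle .
\end{equation}
By Lemma \ref{coord}, $(b,w)$ are coordinates on $\cX$ near $p$. Write $\eta_b=df$, with
$f(b,w)$ holomorphic. The chain rule and the identity $\pi^\ast\fD=\pm w^2$ give
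\[
 \partial_Yf=\frac{\partial f}{\partial w}\,\partial_Yw+(\text{holomorphic}),\qquad
 \partial_Yw=\frac w2\,\pi^\ast\frac{\cL_Y\fD}{\fD}.
\]
Since $\partial_Y\eta=d(\partial_Yf)$, and an exact form has no residue,
\begin{align*}
 -\Res_p\langle u,\partial_Y\eta\rangle=\Res_p\langle\partial_Yf,\zeta\rangle
 &=\frac12\Res_p\left(w\,\pi_o^\ast\frac{\cL_Y\fD}{\fD}
   \Bigl\langle\frac{\partial f}{\partial w},\zeta\Bigr\rangle\right)\\
 &=\frac12\Res^2_p\left(\pi_o^\ast\frac{\cL_Y\fD}{\fD}\ \eta\cup\zeta\right).
\end{align*}
Substituting this in \eqref{stokes} proves the theorem. \qed

\medskip
Note that the argument allows branch points to lie on $D$.

\subsection{Proof of Theorem B}
The logarithmic derivative of $\pi^\ast\fD=\prod_{\alpha\in\cR}\alpha(\phi)$ is
\[
 \pi_o^\ast\frac{\cL_{Y_\xi}\fD}{\fD}=\sum_{\alpha\in\cR}\frac{\alpha(\xi)}{\alpha(\lambda_o)},
 \qquad\text{where}\qquad
 \frac{\alpha(\xi)}{\alpha(\lambda_o)}=\frac{z^n\alpha(\xi)}{\alpha(\phi)\,dz}.
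\]
By Theorem A, it suffices to show that, for each $\alpha\in\cR$ and $p\in\ram(\pi_o)$,
\begin{equation}\label{termwise}
 \Res^2_p\left(\frac{\alpha(\xi)}{\alpha(\lambda_o)}
 \Bigl(\eta\cup\zeta-\frac{\alpha(\eta)\alpha(\zeta)}{\langle\alpha,\alpha\rangle}\Bigr)\right)=0 .
\end{equation}
Both $dz$ and $w$ have simple zeros at $p$. If $\alpha(\phi)\neq0$ at $p$, the first factor has
at most a simple pole, and \eqref{termwise} holds.

Otherwise the first factor has at most a double pole. The reflection $s_\alpha$ then fixes $p$
and sends $w$ to $-w$. By $W$-invariance, the values of $\eta/dw$ and $\zeta/dw$ at $p$ lie in
the $(-1)$-eigenspace of $s_\alpha$ in $\ft$, which is the line of the coroot. On this line the
Killing form equals $\alpha\otimes\alpha/\langle\alpha,\alpha\rangle$. So the second factor
vanishes at $p$, and \eqref{termwise} holds again. \qed

\subsection{An example}\label{example}
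We show that the weights in Theorem B are necessary. Take $G=PSp_4$, $X=\PP^1$ and
$D=3\cdot\infty$, and trivialise $L\simeq\mathcal{O}(1)$ over $\CC$ by $dz$. In coordinates
$(x_1,x_2)$ on $\ft$ the roots are $\pm2x_1,\pm2x_2$ (long) and $\pm x_1\pm x_2$ (short), and
the Killing form is $12(x_1^2+x_2^2)$. So $2\langle\alpha,\alpha\rangle$ is $2/3$ for long
roots and $1/3$ for short ones. Let $\tX_o$ be the curve
\[
 x_1^2+x_2^2=2,\qquad x_1^2x_2^2=v(z):=z^4+2 .
\]
Then $\fD(o)=-64\,v(v-1)$ has degree $8$, so there is no branching at $\infty$. At the
ramification points $v'\neq0$ and $(x_1,x_2)\neq0$, which shows that $o\in\scB$. Long roots
vanish over $v=0$, and short roots over $v=1$.

Take $Y=(0,y)\in\cB_0$ with $y=1+z$. Solving \eqref{cramer}, we find
\[
 \xi=\frac{y\,dz}{2(x_2^2-x_1^2)}\Bigl(\frac1{x_1},-\frac1{x_2}\Bigr),\qquad
 \xi\cup\xi=-\frac{3y^2dz^2}{2v(v-1)},\qquad
 \frac{\cL_Y\fD}{\fD}=\frac yv+\frac y{v-1}.
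\]
There are four points over each branch point, and pullback multiplies $\Res^2$ by $4$. Hence in
Theorem A a zero of $v$ contributes $12y^3/v'^2$, and a zero of $v-1$ contributes
$-12y^3/v'^2$. Since $\sum_{z^4=r}12y^3/v'^2=9/r$, the long roots ($r=-2$) give $-9/2$ and the
short roots ($r=-1$) give $9$. Thus
\[
 c_o(\xi,\xi,\xi)=-\tfrac92+9=\tfrac92,
\]
whereas the sum in Theorem B without the weights is
$\frac23\cdot\bigl(-\frac92\bigr)+\frac13\cdot9=0$. No overall rescaling can reconcile the two.

\end{document}
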